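\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\Li}{\mathop{\rm Li}\nolimits_2}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Quark mass effects in top decays at finite jet radius}\\
\vspace{0.7cm}
\parbox{12cm}{\centerline{Abstract}
\vspace{0.3cm}{\footnotesize
We study the dependence of $t\to Wq$ on the quark mass when the energy
outside a jet cone is vetoed, keeping all single logarithms, including
the non-global ones. Eilam, Krauss and Lublinsky found a large mass
effect on $|V_{ts}|^2/|V_{tb}|^2$ for a cone of zero radius. We show
that at large $N_c$ their exponent governs the limit of a tight veto for
\emph{every} cone. The rate falls with the massive cusp anomalous
dimension, whatever the vetoed region, and not with the Gaussian law of
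massless partons. We derive the crossover between the two laws. For any
$N_c$ we obtain all-order upper and lower bounds on the rate, show that
for narrow cones the mass effect never exceeds its zero-radius value,
and give the leading non-global term in closed form.}}
\end{center}

\section{Introduction}

The third row of the CKM matrix is known far better from unitarity and
loop processes than from top quarks themselves. One direct probe is the
fraction ${\cal R}$ of the decays $t\to Wq$ in which $q=b$~\cite{CDF}.
Suppose that a decay is accepted only if the hadronic energy outside a
cone of half-angle $\Delta R$ around the quark is below $\omega$, and
let $P_q$ be the accepted fraction for flavor $q$. If $V_{td}$ and the
small phase space differences are neglected, the value of ${\cal R}$ in
the accepted sample gives
\begin{equation}
\frac{|V_{ts}|^2}{|V_{tb}|^2}=K\,\frac{1-{\cal R}}{{\cal R}}\,,
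\qquad K=\frac{P_b}{P_s}\,.
\end{equation}
Eilam, Krauss and Lublinsky~\cite{EKL} computed $K$ for $\Delta R=0$ in
the double logarithmic approximation. With $E$ the quark energy, their
result is
\begin{equation}\label{K0}
K_0=\left(\frac{m_b^2}{m_s^2}\right)^{C_F\tau},\qquad
\tau=\int_\omega^E\frac{d\mu}{\mu}\frac{\alpha_s(\mu)}{\pi}\,,
\end{equation}
which can be as large as 2. They regarded this as a toy case. They
expected a smaller effect for a real cone, and only small terms that do
not exponentiate when $\Delta R\gg m_q/E$.

A finite cone brings in non-global logarithms~\cite{DS}, because gluons
inside the cone radiate out of it. These are resummed by the
Banfi--Marchesini--Smye (BMS) equation at large $N_c$~\cite{BMS}, and by
its generalization at finite $N_c$~\cite{Weigert}. For massless partons
much is known. The finite-$N_c$ series has been computed to six
loops~\cite{KK}. At large $\tau$ an empty buffer region grows inward
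from the edge of the cone~\cite{DS2}, and the rate falls as a Gaussian
in $\tau$~\cite{BMS}. Neill~\cite{Neill} obtained the width of the
Gaussian by asymptotic matching and related it to the Levin--Tuchin
law~\cite{LT}.

For massive quarks, Dai, Kim and Leibovich~\cite{DKL} resummed the
global logarithms of a narrow jet with the full dependence on
$m_q/(E\Delta R)$, leaving out the non-global ones. Balsiger, Becher and
Ferroglia~\cite{BBF} gave the non-global evolution equation with masses
and solved it numerically at large $N_c$. Recent parton showers are
tested on such observables~\cite{PS}. When the quark lies well inside
the unvetoed region its mass is regarded as a power
correction~\cite{BBF}. We know of no analytic result on the all-order
behavior of the massive problem.

Here we show that the power suppression is not uniform in $\tau$. The
buffer region eventually reaches the dead cone, and from then on the
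jet radius drops out of the decay rate of $P_q$. At large $N_c$ this
makes the exponent in Eq.~(\ref{K0}) the true asymptotic one for every
cone, Eqs.~(\ref{main}) and (\ref{Kas}). The passage from no mass effect
to the full one is given by Eq.~(\ref{Kcross}). Before that we derive
the results that hold for any $N_c$, Eqs.~(\ref{bounds}), (\ref{Kbounds})
and (\ref{S}).

All statements concern the perturbative single logarithmic series for a
narrow top quark. That is, we let $\alpha_s\to0$ at fixed $\tau$, angles
and velocities, and take any further limits afterwards.

\section{Resummation of soft gluons outside a cone}

We work in the top rest frame, with the cone centered on the quark,
whose velocity is $\beta$. A gluon direction is labeled by the
stereographic coordinate $z=e^{i\phi}\tan(\theta/2)/\tan(\Delta R/2)$, so
that the cone is the unit disc. We write $x=|z|^2$. Lorentz
transformations act on $z$ as M\"obius maps~\cite{Hatta}.

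For a parton $i$, the product $p_i\cdot k$ is proportional to
$|z-z_i|^2+h_i$, times a factor common to all partons. Here $h_i=0$ for
a massless parton. The quark and the top have $z_q=z_t=0$ and
\begin{equation}
h_t=\cot^2\frac{\Delta R}{2}\,,\qquad
h_q=\frac{1-\beta}{1+\beta}\,h_t\simeq\frac{m_q^2}{E^2\Delta R^2}\,,
\end{equation}
where the last form holds at small angles. The transverse eikonal
current is the angular gradient of $\ln(p_i\cdot k)$. A color singlet
dipole therefore radiates $C_F\,d\tau\,W_{ij}\,d^2z/\pi$ gluons, with
\begin{equation}\label{W}
W_{ij}(z)=|J_i-J_j|^2,\qquad J_i(z)=\frac{z-z_i}{|z-z_i|^2+h_i}\,.
\end{equation}
The measure $W_{ij}\,d^2z$ is Lorentz invariant. With
$\alpha_i=h_i/(x+h_i)$, the primary dipole has
\begin{equation}\label{pf}
W_{qt}=\frac{(\alpha_t-\alpha_q)^2}{x}
=\frac1\beta\left(\frac1{x+h_q}-\frac1{x+h_t}\right)
-\frac{h_q}{(x+h_q)^2}-\frac{h_t}{(x+h_t)^2}\,.
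\end{equation}
Its integrals over all angles and over the vetoed region are
\begin{align}
\Gamma&=\int_0^\infty dx\,W_{qt}=\frac1\beta\ln\frac{1+\beta}{1-\beta}-2\,,
\label{Gam}\\
\Go&=\int_1^\infty dx\,W_{qt}=\frac1\beta\ln\frac{1+h_t}{1+h_q}
-\frac{h_q}{1+h_q}-\frac{h_t}{1+h_t}\,.
\end{align}
The first is, up to normalization, the one-loop cusp anomalous dimension
of two massive lines~\cite{KR}. It does not depend on the cone.

Let $H_n$ be the color density matrix with $n$ gluons in the cone,
starting from $\Tr H_0=1$. We treat the top as an outgoing antitriplet
and put ${\bf J}^A=\sum_iT_i^AJ_i$. The evolution
equation~\cite{Weigert,BBF} is
\begin{equation}\label{evol}
\partial_\tau H_n=-\frac12\left\{\int\frac{d^2z}{\pi}\,
{\bf J}^A\!\cdot{\bf J}^A,\,H_n\right\}
+\frac{\Theta(z_n)}{\pi}\,{\bf J}^A(z_n)\,H_{n-1}\cdot{\bf J}^{A\dagger}(z_n)\,,
\end{equation}
and $P_q=\sum_n\int\Tr H_n$. The dot is the scalar product in the plane,
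and $\Theta$ equals 1 in the cone and 0 outside. Collinear singularities
cancel between the two terms, and a regulator that is removed at fixed
$\tau$ is understood. Coulomb phases drop out: every outgoing pair has a
massless member and hence the same phase, so the sum over pairs is a
multiple of the identity by color conservation. Iterating
Eq.~(\ref{evol}) shows that each $H_n$ is a positive matrix.

In the trace, real and virtual emissions inside the cone cancel, and
\begin{equation}\label{dP}
\frac{dP_q}{d\tau}=-\sum_n\int\Tr(GH_n)\,,\qquad
G=\int_{x>1}\frac{d^2z}{\pi}\,{\bf J}^A\!\cdot{\bf J}^A\,.
\end{equation}
We evaluate $G$ by a multipole expansion. Let
$M_l^A=\sum_gT_g^Az_g^l$, summed over the gluons. By color conservation,
the complex conjugate current outside the cone is
\begin{equation}
\overline{\bf J}^A=-\frac{\alpha_qT_q^A+\alpha_tT_t^A}{z}
+\sum_{l\ge1}\frac{M_l^A}{z^{l+1}}\,.
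\end{equation}
Different powers of $z$ are orthogonal in azimuth. Also
$(\alpha_qT_q+\alpha_tT_t)^2=C_F(\alpha_t-\alpha_q)^2
+\alpha_q\alpha_t(T_q+T_t)^2$. Hence, for any number of gluons,
\begin{equation}\label{G}
G=C_F\Go+I\,(T_q+T_t)^2+\sum_{l\ge1}\frac1l\,M_l^{A\dagger}M_l^A\,,
\end{equation}
where
\begin{equation}
I=\int_1^\infty\frac{dx}{x}\,\alpha_q\alpha_t
=\frac{h_t\ln(1+h_q)-h_q\ln(1+h_t)}{h_t-h_q}\ge0\,.
\end{equation}
The last two terms of Eq.~(\ref{G}) are positive operators, so
$dP_q/d\tau\le-C_F\Go P_q$. On the other hand
$P_q\ge\Tr H_0=e^{-C_F\tau\Gamma}$. To all orders and for any $N_c$,
\begin{equation}\label{bounds}
e^{-C_F\tau\Gamma}\;\le\;P_q\;\le\;e^{-C_F\tau\Go}\,.
\end{equation}

Now take a narrow cone, $h_t\to\infty$ at fixed $h_q$. The current of
the top vanishes inside the cone, $I\to\ln(1+h_q)$, and
\[
\Go=\ln h_t-1-\ln(1+h_q)-\frac{h_q}{1+h_q}+o(1)\,.
\]
Thus $h_t$ survives in Eq.~(\ref{evol}) only through a number, and
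\begin{equation}
P_q\simeq(e/h_t)^{C_F\tau}F(h_q,\tau)\,.
\end{equation}
Multiplying both $h_q$ and $h_t$ by $\lambda>1$ amounts to shrinking the
cone. This cannot increase $P_q$, since the cone enters the positive
terms $\Tr H_n$ only through the factors $\Theta$. It follows that
$F(\lambda h,\tau)\le\lambda^{C_F\tau}F(h,\tau)$. We choose
$\lambda=h_b/h_s=m_b^2/m_s^2$ for an upper bound on $K$, and use
Eq.~(\ref{bounds}) for a lower one:
\begin{equation}\label{Kbounds}
\left[\frac{h_b}{1+h_s}\,e^{1/(1+h_s)}\right]^{C_F\tau}\le\;K\;\le\;K_0
\qquad\mbox{(narrow cones, any $N_c$)}.
\end{equation}
The upper bound proves, for narrow cones, the expectation of
Ref.~\cite{EKL} that a real jet gives a smaller effect. The two bounds
merge for $h_s\to\infty$.

Equation (\ref{G}) also gives the first non-global term. For one gluon
at $z$ it reads $G=C_F\Go+C_A[I-\ln(1-x)]$. Such a gluon is present with
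weight $C_F\tau W_{qt}\,dx$, so Eq.~(\ref{dP}) yields
\begin{equation}\label{two}
\ln P_q=-C_F\Go\tau-\tfrac12C_FC_AS\,\tau^2+{\cal O}(\tau^3)\,,\quad
S=\int_0^1dx\,W_{qt}\,[I-\ln(1-x)]\,.
\end{equation}
We insert Eq.~(\ref{pf}) and use
$-\int_0^1dx\,\ln(1-x)/(x+h)=\Li(1/(1+h))$ together with its derivative
in $h$. The result, exact in the mass and in the radius, is
\begin{align}
S={}&I\,(\Gamma-\Go)+\frac1\beta\left[\Li\Big(\frac1{1+h_q}\Big)
-\Li\Big(\frac1{1+h_t}\Big)\right]\nonumber\\
&-\sum_{i=q,t}\frac{h_i}{1+h_i}\ln\Big(1+\frac1{h_i}\Big)\,.\label{S}
\end{align}
For a narrow cone and small $h_q$ this becomes
$S\simeq\pi^2/6-h_q[\ln(1/h_q)+2]$. The first term is the known massless
coefficient~\cite{DS}. The second shows that secondary radiation
enhances the mass correction by a logarithm.

\section{The limit of a tight veto}

From here on we take $N_c$ large and put $Y=N_c\tau$, so that
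$C_F\tau\to Y/2$. The evolution becomes a cascade in which each dipole
$(ij)$ splits independently into $(iz)$ and $(zj)$, at the rate
$W_{ij}\,d^2z/2\pi$ per unit $Y$~\cite{BMS,BBF}. Let $g_{ij}(Y)$ be the
probability that no gluon has entered the vetoed region by the time $Y$.
Then $P_q=g_{qt}$, and
\begin{equation}
\partial_Yg_{ij}=\int\frac{d^2z}{2\pi}\,W_{ij}(z)
\left[\Theta(z)\,g_{iz}\,g_{zj}-g_{ij}\right],\qquad g_{ij}(0)=1\,.
\end{equation}
With two massive ends the total rate $\Gamma/2$ is finite, and we may
separate the first emission:
\begin{equation}\label{first}
P_q(Y)=e^{-\Gamma Y/2}\left[1+\int_0^Ydy\,e^{\Gamma y/2}
\int\frac{d^2z}{2\pi}\,\Theta\,W_{qt}\,g_{qz}(y)\,g_{zt}(y)\right].
\end{equation}
We will show that the integral converges as $Y\to\infty$.

In this section the two velocities are arbitrary, and the vetoed region
may be any set containing an open patch of the sphere. After a Lorentz
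transformation we can assume that it contains the exterior of the unit
disc.

Consider first a massless dipole of size $r=|z_1-z_2|$, evolving without
any veto. This is Mueller's dipole model~\cite{Mueller,MM}. The sizes
$r_n$ of its descendants at time $y$ obey
\begin{equation}\label{mom}
\Big\langle\sum_nr_n^{2\gamma}\Big\rangle=r^{2\gamma}e^{\chi(\gamma)y},
\qquad\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)
\end{equation}
for $0<\gamma<1$, and the mean is infinite for $\gamma\ge1$. Define
\begin{equation}
c=\min_{0<\gamma<1}\frac{\chi(\gamma)}{\gamma}\simeq4.88\,,
\qquad\mbox{attained at }\gamma_c\simeq0.63\,.
\end{equation}
By scale invariance, the numbers $\ln(r_n^2/r^2)$ at integer times form
a branching random walk, a connection familiar from small-$x$
physics~\cite{MP}.

We use the Hammersley--Kingman--Biggins theorem~\cite{BRW}. Consider a
supercritical branching random walk that never dies out, possibly with
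infinitely many offspring. Let $m(\gamma)$ be the mean of
$\sum e^{\gamma X}$ over the first-generation displacements $X$, and
assume it is finite for some $\gamma>0$. The theorem states that the
largest position in generation $N$, divided by $N$, tends almost surely
to $\inf_{\gamma>0}\gamma^{-1}\ln m(\gamma)$. In our case this limit is
$c$.

If no gluon has left the unit disc, no dipole is larger than 2. So for
any $c'<c$ and any $z_1,z_2$ in the allowed region,
\begin{equation}\label{eps}
g_{z_1z_2}(y)\le\epsilon(y)\qquad\mbox{whenever}\quad r^2\ge e^{-c'y}\,.
\end{equation}
Here $\epsilon(y)$ is the probability that the largest position at time
$\lfloor y\rfloor$ is at most $c'y+\ln4$. It does not depend on $z_1$ or
$z_2$, and by the theorem it tends to zero as $y\to\infty$.

Next take a dipole with one massive end, of parameter $h$, and a gluon
at $z$. Each emission splits off a massless dipole and leaves a dipole
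attached to the same massive line. The gluon end of the latter thus
performs a Markov jump process $w\to w'$, starting from $z$, with rate
$W_{hw}(w')\,d^2w'/2\pi$. Given the path, the dipoles that were split
off evolve independently. Therefore
\begin{equation}\label{path}
g_{hz}(Y)=\Big\langle\prod_{\rm jumps}\Theta(w')\,g_{ww'}(y)\Big\rangle\,,
\end{equation}
where $y$ is the time that remains after the jump.

The massive current is bounded by $|J_h|\le1/(2\sqrt h)$. For a jump of
length $r\le\sqrt h$ this gives
$W_{hw}\ge[1/r-1/(2\sqrt h)]^2\ge1/r^2-1/(r\sqrt h)$. Wherever $w$ may
be, jumps with $e^{-c'y/2}\le r\le\sqrt h$ then occur at a rate of at
least $\frac12(c'y+\ln h)-1$. By Eq.~(\ref{eps}) each of them contributes
a factor of at most $\epsilon(y)$ to Eq.~(\ref{path}), and no other
factor exceeds 1. Hence
\begin{equation}
g_{hz}(Y)\le\exp\left\{-\int_0^Ydy\,[1-\epsilon(y)]
\left[\tfrac12(c'y+\ln h)-1\right]\right\}.
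\end{equation}
Since $\epsilon\to0$ and $c'<c$ was arbitrary, for every $c'<c$ there is
a constant $B$, depending only on $c'$ and $h$, such that
\begin{equation}\label{up}
g_{hz}(Y)\le B\,e^{-c'Y^2/4}\qquad\mbox{for all allowed $z$ and all $Y\ge0$}.
\end{equation}

We apply this to both factors in Eq.~(\ref{first}). The angular integral
of $W_{qt}$ is at most $\Gamma/2$, so the square bracket increases to a
finite limit $C_q\ge1$. Bounding the tail of the $y$ integral in the
same way, we arrive at our main result:
\begin{equation}\label{main}
P_q(Y)=e^{-\Gamma Y/2}\,[\,C_q-\delta_q(Y)\,]\,,\qquad
0\le\delta_q(Y)\le e^{-cY^2/2+o(Y^2)}\,.
\end{equation}
The size and shape of the vetoed region affect the constant $C_q$, but
not the rate of decrease. At large $N_c$ the lower bound in
Eq.~(\ref{bounds}) is thus saturated up to a constant. The proof covers
any two massive lines, so it applies also to a moving top and to gaps in
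$e^+e^-\to Q\bar Q$.

By Eq.~(\ref{Gam}), $\Gamma\simeq\ln(4E^2/m_q^2)-2$ for $m_q\ll E$. For
every fixed cone we therefore have, as $Y\to\infty$,
\begin{equation}\label{Kas}
K\sim\frac{C_b}{C_s}\,e^{(\Gamma_s-\Gamma_b)Y/2}\,,\qquad
\Gamma_s-\Gamma_b=\ln\frac{m_b^2}{m_s^2}
+{\cal O}\Big(\frac{m_b^2}{E^2}\ln\frac{E}{m_b}\Big)\,.
\end{equation}
This is the exponent of Eq.~(\ref{K0}), now without the restriction
$\Delta R=0$.

\section{Onset of the mass effect}

We return to the centered cone, hold $\Delta R$ fixed, and put
$L=\ln(1/h_q)$, so that $\Gamma=L+{\cal O}(1)$ for a light quark. To see
where Eq.~(\ref{main}) sets in, we let $Y$ and $L$ grow together. This
requires lower bounds that match Eqs.~(\ref{eps}) and (\ref{up}).

We begin again with a massless dipole. Write $\gamma$ for $\gamma_c$, so
that $\chi(\gamma)=\gamma c$ and $\frac12<\gamma<1$, and define
\begin{equation}
u(z_1,z_2)=\int_0^{2\pi}d\phi\left(
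\frac{|z_1-z_2|^2}{|z_1-e^{i\phi}|^2\,|z_2-e^{i\phi}|^2}\right)^{\gamma}.
\end{equation}
The integrand is Lipatov's conformal eigenfunction~\cite{Lipatov}. It
equals $r^{2\gamma}$ in the coordinate $1/(z-e^{i\phi})$. By
Eq.~(\ref{mom}) and M\"obius invariance, $e^{-\gamma cy}\sum u$, summed
over the dipoles of the unvetoed cascade, is a non-negative martingale.

A dipole with one end in the disc and one outside has $u\ge1/8$. For
$r\le1$, take the arc of length $2r$ centered where the dipole crosses
the unit circle. On this arc both distances in the denominator are at
most $2r$, so $u\ge2r(16r^2)^{-\gamma}\ge1/8$. For $r\ge1$ the two
distances are at most $2$ and $3r$ on the whole circle, so
$u\ge2\pi/36>1/8$.

The first gluon to leave the disc creates such a dipole. Doob's maximal
inequality then gives $1-g_{z_1z_2}(y)\le8e^{\gamma cy}u(z_1,z_2)$. In
particular,
\begin{equation}\label{small}
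1-g_{z_1z_2}(y)\le A\,r^{2\gamma}e^{\gamma cy}\qquad
\mbox{for }|z_1|,|z_2|\le\tfrac12\,,\quad A=256\pi\,.
\end{equation}

Now consider Eq.~(\ref{path}) for a massive line centered at the origin.
For $|w|\le\sqrt h$ and $r=|w'-w|$, Eq.~(\ref{W}) and the
Cauchy--Schwarz inequality give
\begin{equation}
W_{hw}(w')=\frac{|w'\bar w+h|^2}{(|w'|^2+h)^2\,r^2}
\le\frac{2h}{(|w'|^2+h)\,r^2}\le\frac2{r^2}\,.
\end{equation}
For $r\ge2\sqrt h$ we have $|w'|\ge r/2$, so $W_{hw}\le8h/r^4$. For
smaller $r$ we use $W_{hw}\le[1/r+1/(2\sqrt h)]^2$. Integrating these two
bounds, the rate of jumps longer than $\rho\le\sqrt h$ is at most
$\ln(\sqrt h/\rho)+5$.

Let $\eta=\min(\sqrt h,1)$, $|z|\le\eta/4$ and $Y\ge1$. We keep only
those paths in which every jump is shorter than
\begin{equation}
\rho(y)=\frac{\delta}{Y}\min\left(\sqrt h,\,e^{-cy/2}\right)
\end{equation}
and whose total length is at most $\eta/4$. Here $\delta$ is a small
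number. Such paths stay within $|w|\le\eta/2$, where the above bounds
apply. Forbidding the longer jumps costs a factor no smaller than
$\exp\{-\int_0^Ydy\,[\ln(\sqrt h/\rho)+5]\}$.

Take the process from which those jumps have been deleted, and stop it
when its length exceeds $\eta/4$. Its mean length is at most
$2\int_0^Y\rho\,dy\le2\delta\eta$, so it is stopped with probability at
most $8\delta$. By Eq.~(\ref{small}), the mean number of dipoles that are
split off before stopping and later radiate out of the cone is at most
\begin{equation}
\int_0^Ydy\int_0^{\rho(y)}\frac{2\,dr}{r}\,A\,r^{2\gamma}e^{\gamma cy}
\le\frac A\gamma\,\delta^{2\gamma}\,Y^{1-2\gamma}
\le\frac A\gamma\,\delta^{2\gamma}\,.
\end{equation}
We fix $\delta$ by requiring $8\delta+A\delta^{2\gamma}/\gamma\le\frac12$.
With $(a)_+=\max(a,0)$, the result is
\begin{equation}\label{low}
\ln g_{hz}(Y)\ge-\frac12\int_0^Ydy\,(cy+\ln h)_+
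-Y\Big(\ln\frac Y\delta+5\Big)-\ln2\,.
\end{equation}
For a massless quark, $P_q$ is $g_{hz}$ with $h=h_t$ and $z=0$.
Equations (\ref{up}) and (\ref{low}) then give
$\ln P_q=-cY^2/4+o(Y^2)$, which confirms the coefficient found in
Ref.~\cite{Neill}.

For a massive quark, let $Y\to\infty$ with $L/Y$ tending to a positive
constant, and define
\begin{equation}
\Phi(Y,L)=\min_{0\le y\le Y}\left[\frac{L(Y-y)}2+\frac{cy^2}4\right]
=\frac{c^2Y^2-(cY-L)_+^2}{4c}\,.
\end{equation}
The minimum lies at $y_0=\min(Y,L/c)$. To bound $P_q$ from above, we use
$g_{qz}\le1$ in Eq.~(\ref{first}) and apply Eq.~(\ref{up}) to $g_{zt}$,
for which $B$ does not depend on $L$:
\begin{equation}
P_q\le\left(1+\tfrac12B\,\Gamma Y\right)\max_{0\le y\le Y}
e^{-\Gamma(Y-y)/2-c'y^2/4}\,.
\end{equation}
Letting $c'\to c$ gives $\ln P_q\le-\Phi+o(Y^2)$.

To bound $P_q$ from below, we restrict the integral in
Eq.~(\ref{first}) to $y_0-1\le y\le y_0$ and $x\le h_q/16$. The integral
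of $W_{qt}$ over this disc tends to a positive constant. Since $cy\le L$,
Eq.~(\ref{low}) gives $\ln g_{qz}\ge-{\cal O}(Y\ln Y)$. It also gives
$\ln g_{zt}\ge-cy_0^2/4-{\cal O}(Y\ln Y)$. The remaining exponential is
$e^{-L(Y-y_0)/2-{\cal O}(Y)}$. The two bounds agree, and
\begin{equation}\label{cross}
\ln P_q=-\Phi(Y,L)+o(Y^2)\,.
\end{equation}
Applying this to both flavors, we find, up to terms $o(Y^2)$,
\begin{equation}\label{Kcross}
\ln K=\begin{cases}
0\,,& cY\le L_b\,,\\[1mm]
\dfrac{(cY-L_b)^2}{4c}\,,& L_b\le cY\le L_s\,,\\[3mm]
\left(\dfrac Y2-\dfrac{L_b+L_s}{4c}\right)\ln\dfrac{m_b^2}{m_s^2}\,,
& cY\ge L_s\,.
\end{cases}
\end{equation}
For a massless strange quark the second line holds for all $cY\ge L_b$.

The mass correction thus exponentiates even when $\Delta R\gg m_b/E$. It
sets in at $cY=L_b$, which for a fixed coupling and small angles means
\begin{equation}\label{crit}
\frac{m_b}{E}\simeq\Delta R\left(\frac\omega E\right)^{cN_c\alpha_s/2\pi}.
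\end{equation}
The right-hand side is the angle down to which the buffer region of
Ref.~\cite{DS2} has emptied the cone. It is this angle, and not
$\Delta R$, that must be compared with the dead cone.

Finally, we estimate the effect at moderate $\tau$, where
Eq.~(\ref{two}) is the appropriate tool. We take $m_t=172.5$~GeV,
$m_W=80.4$~GeV, $m_b=4.8$~GeV and $N_c=3$, and neglect $m_s$. As in
Ref.~\cite{EKL} we set $\alpha_s=0.1$ and $\omega/E=0.1$, so that
$\tau=0.073$. The closed forms of Section 2 give
\begin{center}
\begin{tabular}{c|cccc}
$\Delta R$ & $h_b$ & $\Go^s-\Go^b$ & $S_s-S_b$ & $\ln K$\\ \hline
0.4 & 0.031 & 0.052 & 0.17 & $0.005+0.002$\\
0.2 & 0.126 & 0.219 & 0.47 & $0.021+0.005$\\
0.1 & 0.505 & 0.730 & 1.01 & $0.071+0.011$
\end{tabular}
\end{center}
The two entries in the last column are the terms of order $\tau$ and
$\tau^2$. They are to be compared with $\ln K_0=0.74$ for $m_b/m_s=45$.
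For $\Delta R=0.4$ the non-global term adds about a third to the primary
mass effect. Corrections of order $\alpha_s$ without a logarithm of
$\omega$ are not included, and they may be of similar size.

\section{Conclusions}

The zero-radius result of Ref.~\cite{EKL} has two precise meanings for
real jets. For narrow cones it is an upper bound on the mass effect, at
any $N_c$. At large $N_c$ its exponent is the exact asymptotic one for
every cone. The massless limit and the limit of a tight veto do not
commute: the Gaussian tail of the massless theory turns into an
exponential one when the buffer region meets the dead cone.

We have not proved Eqs.~(\ref{main}) and (\ref{cross}) at finite $N_c$,
where gluons can screen each other and dipoles do not evolve
independently. These equations also describe the resummed series well
beyond the range open to a real top quark. Keeping $\omega$ above the
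top width and the hadronic scale limits $Y$ to about $0.5$, and the
strange quark mass is not a perturbative cutoff. For the direct
determination of $|V_{tq}|$ the relevant results are therefore
Eqs.~(\ref{bounds}), (\ref{Kbounds}) and (\ref{S}). For the veto
considered above they put the logarithmic mass effect below one percent
at $\Delta R=0.4$, and near eight percent at $\Delta R=0.1$.

\begin{thebibliography}{99}
\bibitem{CDF} T. Affolder {\it et al.}, Phys. Rev. Lett. {\bf 86}, 3233 (2001).
\bibitem{EKL} G. Eilam, F. Krauss and M. Lublinsky, ``Possible large mass
effects in direct determination of the CKM elements in top decays'',
arXiv preprint (2000).
\bibitem{DS} M. Dasgupta and G.P. Salam, Phys. Lett. {\bf B512}, 323 (2001).
\bibitem{BMS} A. Banfi, G. Marchesini and G. Smye, JHEP {\bf 08}, 006 (2002),
{\tt hep-ph/0206076}.
\bibitem{Weigert} H. Weigert, Nucl. Phys. {\bf B685}, 321 (2004);
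Y. Hatta and T. Ueda, {\tt arXiv:1304.6930}.
\bibitem{KK} K. Khelifa-Kerfa, {\tt arXiv:2612.15164}.
\bibitem{DS2} M. Dasgupta and G.P. Salam, JHEP {\bf 03}, 017 (2002).
\bibitem{Neill} D. Neill, {\tt arXiv:1610.02031}.
\bibitem{LT} E. Levin and K. Tuchin, Nucl. Phys. {\bf B573}, 833 (2000).
\bibitem{DKL} L. Dai, C. Kim and A.K. Leibovich, {\tt arXiv:2104.14707}.
\bibitem{BBF} M. Balsiger, T. Becher and A. Ferroglia, JHEP {\bf 09}, 029
(2020), {\tt arXiv:2006.00014}.
\bibitem{PS} M. van Beekveld, S. Ferrario Ravasio, A. Soto-Ontoso,
G. Soyez and R. Verheyen, {\tt arXiv:2605.13953}.
\bibitem{Hatta} Y. Hatta, JHEP {\bf 11}, 057 (2008);
Y. Hatta and T. Ueda, Phys. Rev. {\bf D80}, 074018 (2009).
\bibitem{KR} G.P. Korchemsky and A.V. Radyushkin, Nucl. Phys. {\bf B283},
342 (1987).
\bibitem{Mueller} A.H. Mueller, Nucl. Phys. {\bf B415}, 373 (1994).
\bibitem{MM} G. Marchesini and A.H. Mueller, Phys. Lett. {\bf B575}, 37 (2003).
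\bibitem{MP} S. Munier and R. Peschanski, Phys. Rev. Lett. {\bf 91}, 232001
(2003); S. Munier, {\tt arXiv:1410.6478}.
\bibitem{BRW} J.M. Hammersley, Ann. Probab. {\bf 2}, 652 (1974);
J.F.C. Kingman, Ann. Probab. {\bf 3}, 790 (1975);
J.D. Biggins, Adv. Appl. Probab. {\bf 8}, 446 (1976).
See also Z. Shi, ``Branching Random Walks'', Lecture Notes in Mathematics
2151 (Springer, 2015), Chapter 1.
\bibitem{Lipatov} L.N. Lipatov, Sov. Phys. JETP {\bf 63}, 904 (1986).
\end{thebibliography}
\end{document}
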